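\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{qn}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\Zm}{\mathcal Z_{\max}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Dehn twists and hyperbolic automorphisms]{On Dehn twists and hyperbolic automorphisms of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F67, 20F65 (Primary), 20E08, 20E36 (Secondary)}
\keywords{Hyperbolic groups, hyperbolic automorphisms, Dehn twists, splittings}

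\begin{abstract}
An automorphism $\phi$ of a hyperbolic group $G$ is called hyperbolic if $G\rtimes_\phi\Z$ is a hyperbolic group. Dahmani, Krishna and Mutanguha asked for an algebraic characterisation of the hyperbolic groups which have such an automorphism. The main result of this paper gives one, with no restriction on torsion: {\em $G$ has a hyperbolic automorphism if and only if every element of infinite order is hyperbolic in some splitting of $G$ over a subgroup which is maximal among virtually cyclic subgroups with infinite centre.} The automorphism is obtained as a product of powers of Dehn twists.

We then turn this into a recursive criterion in terms of splittings over finite subgroups. It follows that one can decide from a presentation whether a hyperbolic group is a normal subgroup of infinite index in another hyperbolic group. We also determine when a free product has a hyperbolic automorphism.
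\end{abstract}
\maketitle

\section{Introduction}
Suppose $G$ is a hyperbolic group, possibly with torsion. An automorphism $\phi$ of $G$ is {\em hyperbolic} if $G\rtimes_\phi\Z$ is hyperbolic. It is {\em atoroidal} if no positive power of $\phi$ fixes the conjugacy class of an element of infinite order. In \cite{DKM} Dahmani, Krishna and Mutanguha extended work of Thurston and of Brinkmann (see \cite{brinkmann}) as follows.

\smallskip
{\em {\bf Theorem.} (1) An automorphism of $G$ is hyperbolic if and only if it is atoroidal.

(2) \cite[Proposition 5.2]{DKM} If $G$ has a hyperbolic automorphism, then $G$ is virtually a free product of free groups and closed surface groups.}

\smallskip
The converse of (2) fails, and the property is not invariant under commensurability. The free group $F_3$ has hyperbolic automorphisms, whereas $F_2$ and $SL(2,\Z)$ have none. The same authors therefore asked the following.

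\begin{qn}[\cite{DKM}]\label{the question}
Is there an algebraic characterisation of hyperbolic groups that admit hyperbolic automorphisms?
\end{qn}

There is a model for what an answer should look like. A {\em $\Zm$-subgroup} of $G$ is a subgroup which is maximal among virtually cyclic subgroups with infinite centre. A {\em $\Zm$-splitting} is a nontrivial decomposition of $G$ as an amalgam or HNN extension over such a subgroup. Then $\Out(G)$ is infinite if and only if $G$ has a $\Zm$-splitting. This goes back to Paulin and Rips (\cite{paulin}, \cite{BF-stable}). Pettet (\cite{pettet}) determined the virtually free groups with $\Out(G)$ finite, and the general statement comes from the work of Dahmani--Guirardel, Carette and Guirardel--Levitt (\cite{DG}, \cite{carette}, \cite{GL-split}). We answer Question \ref{the question} in the same terms.

\smallskip
{\em {\bf Theorem 1.} \textup{(Theorem \ref{main thm})} For a hyperbolic group $G$ the following are equivalent.
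\begin{enumerate}
\item $G$ has a hyperbolic automorphism.
\item $G$ is a normal subgroup of infinite index in some hyperbolic group.
\item The conjugacy class of every element of infinite order has infinite orbit under $\Aut(G)$.
\item Every element of infinite order is hyperbolic in some $\Zm$-splitting of $G$.
\end{enumerate}}

\smallskip
Some cases of (3)$\Rightarrow$(1) follow from earlier work. Clay and Uyanik (\cite{clay-uyanik}) showed that a subgroup of $\Out(F_n)$ either contains an atoroidal element or virtually fixes a nontrivial conjugacy class. Applied to a characteristic free subgroup, this gives (3)$\Rightarrow$(1) for virtually free groups. Guirardel and Horbez (\cite[Theorem 2]{GH}) proved a similar alternative for the nonperipheral classes in a nonsporadic free product. These alternatives do not say which of the two cases holds for a given group, and we do not use them. Instead we construct hyperbolic automorphisms directly.

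\smallskip
{\em {\bf Theorem 2.} \textup{(Theorem \ref{twist thm})} Suppose $T_1,\dots,T_m$ are $\Zm$-splittings of a hyperbolic group $G$ such that every element of infinite order is hyperbolic in one of them. Let $\tau_i$ be a Dehn twist in $T_i$. Then $\tau_m^{n_m}\circ\cdots\circ\tau_1^{n_1}$ is hyperbolic whenever $n_1$ and all the ratios $n_{i+1}/n_i$ are large enough.}

\smallskip
For closed surfaces this is a form of Thurston's construction of pseudo-Anosov maps (\cite{thurston}, see also \cite{fathi}). The closest earlier result is that of Clay and Pettet (\cite{clay-pettet}) on a filling pair of cyclic splittings of a free group. Here there may be more than two splittings, an edge group of one may be elliptic in another, and different splittings may share an edge group. Our proof counts the places where a conjugacy class winds many times around an edge group. The twisting numbers which measure this are modelled on the annular coefficients of Masur and Minsky (\cite{MM}).

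The proof of (3)$\Rightarrow$(4) gives a more explicit answer, closer in form to Pettet's. To a hyperbolic group with more than one end we attach a splitting over finite subgroups, of one of two types (Lemma \ref{dichotomy}). A splitting of the first type is invariant under a finite index subgroup of $\Aut(G)$. A splitting of the second type is governed by a free product $W=N_G(C)/C$, where $C$ is the edge group. The {\em rigid turns} below are defined in terms of edge groups and their centralizers (Definition \ref{rigid defn}).

\smallskip
{\em {\bf Theorem 3.} \textup{(Theorem \ref{recursive thm})} Suppose $G$ is a hyperbolic group with more than one end. Then $G$ has a hyperbolic automorphism if and only if all vertex groups of the above splitting have one, and
\begin{enumerate}
\item for the first type, no axis takes only rigid turns;
\item for the second type, $W$ is none of $\Z$, $F_2$ and $\Z_2*\Z_2*\Z_2$.
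\end{enumerate}}

\smallskip
We mention two applications.

\smallskip
{\em {\bf Theorem 4.} \textup{(Corollary \ref{free products})} A freely decomposable hyperbolic group has a hyperbolic automorphism if and only if each of its Grushko factors has one and the group is not
$$F_2,\qquad \Z_2*\Z_2*\Z_2,\qquad H*\Z\qquad\text{or}\qquad H*H',$$
where each of $H$ and $H'$ has a nontrivial finite normal subgroup.}

\smallskip
{\em {\bf Theorem 5.} \textup{(Corollary \ref{algorithm})} There is an algorithm which decides from a finite presentation of a hyperbolic group whether it has a hyperbolic automorphism.}

\subsection{Outline of the paper.}
Section \ref{sec2} collects what we need about projections to axes, splittings and automorphisms. In Section \ref{sec3} we study products of Dehn twists, then splittings over finite groups, and we deduce the main theorem. Section \ref{sec4} contains the recursive criterion, its applications and some examples.

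\section{Preliminaries}\label{sec2}
Throughout the paper $G$ is a hyperbolic group and $X$ is a Cayley graph of $G$. We refer to \cite[III.H, III.$\Gamma$]{BH} for the standard facts used below. In particular, $G$ has finitely many conjugacy classes of finite subgroups, and every infinite subgroup contains an element of infinite order. We write $\Z_n$ for the cyclic group of order $n$.

\subsection{Axes and projections}
An element $g$ of infinite order has fixed points $g^{\pm}\in\partial X$ and stable translation length $\ell(g)>0$. Let $A_g$ be a geodesic line from $g^-$ to $g^+$, and let $E^+(g)$ be the subgroup fixing both $g^-$ and $g^+$. The $\Zm$-subgroups are precisely the groups $E^+(g)$. Two distinct ones have finite intersection and no common fixed point in $\partial X$. A $\Zm$-subgroup $D$ has index at most $2$ in $N_G(D)$, and the elements of $N_G(D)\setminus D$ exchange its two fixed points.

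An {\em orientation} of $D$ is an ordering of its fixed points. Automorphisms of $G$ act on oriented $\Zm$-subgroups. Given an orientation, we let $A_D:\RR\to X$ be a geodesic line from the first fixed point to the second. For $x\in X$ we choose $\pi_D(x)\in\RR$ so that $A_D(\pi_D(x))$ is a nearest point of $A_D$ to $x$. This extends to the points of $\partial X$ not fixed by $D$. It is well defined up to a uniformly bounded error.

\smallskip
{\bf Convention.} We let $\DD$ denote a union of finitely many conjugacy classes of $\Zm$-subgroups. A constant is {\em uniform} if it depends only on $X$, on $\DD$ and on the finitely many splittings under discussion. We write $a\approx b$ if $|a-b|$ is uniformly bounded.

\smallskip
The following properties of projections are standard.

\begin{lemma}\label{projections}
There is a uniform constant $K_{\ref{projections}}$ such that the following hold for $D\in\DD$.
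\begin{enumerate}
\item A ball of $X$ meets only finitely many of the lines $A_{D'}$, $D'\in\DD$.
\item If $D'\in\DD$ and $D'\neq D$, then $\pi_D(A_{D'})$ has diameter at most $K_{\ref{projections}}$.
\item The map $\pi_D$ is uniformly coarsely Lipschitz. If $z$ lies on a geodesic from $x$ to $y$, then $\pi_D(z)$ is within $K_{\ref{projections}}$ of the interval between $\pi_D(x)$ and $\pi_D(y)$.
\item If $d\in D$ has infinite order, then $\pi_D(dx)\approx\pi_D(x)\pm\ell(d)$, the sign being that of the direction in which $d$ translates.
\item If $g\notin D$ has infinite order, then $A_g$ passes within $K_{\ref{projections}}$ of $A_D(t)$ for every $t$ which lies between $\pi_D(g^-)$ and $\pi_D(g^+)$ and is at least $K_{\ref{projections}}$ away from both.
\end{enumerate}
\end{lemma}

\begin{defn}[{\bf Twisting number}]
Suppose $D$ is an oriented $\Zm$-subgroup and $g\notin D$ has infinite order. We put
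$$\tw_D(g)=\pi_D(g^+)-\pi_D(g^-).$$
\end{defn}
Conjugating $D$ and $g$ simultaneously changes this number by a uniformly bounded amount. By making the choices once for each conjugacy class of pairs, we may assume that $|\tw_D(g)|$ does not change at all.

\begin{lemma}\label{finitely many}
Suppose $g$ has infinite order. The groups $D\in\DD$ with $g\notin D$ and $|\tw_D(g)|\geq 3K_{\ref{projections}}$ fall into finitely many $\langle g\rangle$-conjugacy classes. In particular $|\tw_D(g)|$ is bounded as $D$ ranges over the members of $\DD$ not containing $g$.
\end{lemma}
\proof By Lemma \ref{projections}(5) each such $A_D$ comes uniformly close to $A_g$. After conjugation by a power of $g$ it therefore meets a fixed ball, and Lemma \ref{projections}(1) applies. \qed

\subsection{Splittings and Dehn twists}
All actions on trees are simplicial and without inversions. We write $G_v$ and $G_e$ for stabilizers, and we identify a $\Zm$-splitting with its Bass--Serre tree. Thus a $G$-tree with one orbit of edges and $\Zm$ edge stabilizers is a $\Zm$-splitting as soon as some element is hyperbolic in it.

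Let $T$ be a $\Zm$-splitting. Fix a vertex $v$ and an oriented edge $e_0$. Choose $c\in G_{e_0}$ generating an infinite cyclic normal subgroup of $N_G(G_{e_0})$. Then $c$ is central in $G_{e_0}$ and is inverted by the other elements of the normalizer. Any power of $c$ would do as well. For oriented edges we put $c_{ge_0}=gcg^{-1}$ and $c_{\bar e}=c_e^{-1}$. Given $n\in\Z$ and an edge path $e_1\cdots e_k$ from $v$ to a vertex $u$, let
$$\theta(u)=c_{e_1}^n\cdots c_{e_k}^n.$$
This does not depend on the path. The {\em Dehn twist} $\tau$ by $c$ is the automorphism whose powers are given by $\tau^n(g)=\theta(gv)g$. For an amalgam it conjugates one factor by $c^{\pm1}$, and for an HNN extension it multiplies the stable letter by $c^{\pm 1}$.

\begin{lemma}\label{tree map}
The map $h(u)=\theta(u)u$ is an automorphism of $T$ with $h(gu)=\tau^n(g)h(u)$. It agrees with $\theta(u)$ on all edges at $u$, and $\tau^n$ restricts on $G_u$ to conjugation by $\theta(u)$.
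\end{lemma}
\proof Concatenating paths gives $\theta(gu)=\theta(gv)\,g\theta(u)g^{-1}$, that is, $\theta(gu)g=\tau^n(g)\theta(u)$. This proves the equivariance and the last assertion. If $e$ is an edge from $u$ to $u'$, then $h(u')=\theta(u)c_e^nu'=\theta(u)u'$. Thus $h$ is a local isomorphism of a tree, hence an automorphism. \qed

\begin{lemma}\label{fixed set}
Suppose a $\Zm$-subgroup $D$ is elliptic in $T$. Then $\Fix(D)$ is a segment with at most two edges, and these are exactly the edges with stabilizer $D$. If it is an edge path $e_1e_2$, then $c_{e_1}=c_{e_2}$.
\end{lemma}
\proof By maximality an edge fixed by $D$ has stabilizer $D$. There is one orbit of edges, so $N_G(D)/D$ permutes these edges transitively, and there are at most two. If there are two, some $a\in N_G(D)\setminus D$ sends $\bar e_1$ to $e_2$. Then $c_{e_2}=ac_{e_1}^{-1}a^{-1}=c_{e_1}$. \qed

\subsection{Automorphisms of hyperbolic groups}
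We shall use the following results.

\begin{theorem}\label{known}
Suppose $G$ is a hyperbolic group.
\begin{enumerate}
\item \textup{(\cite{DKM})} Every atoroidal automorphism of $G$ is hyperbolic.
\item \textup{(\cite{DG}, \cite{GL-split})} If $\Out(G)$ is infinite, then $G$ has a $\Zm$-splitting.
\item \textup{(\cite{bowditch})} Suppose $G$ is one-ended and splits over a two-ended subgroup. Then either $G$ acts properly and cocompactly on $\mathbb H^2$, or $G$ has a nontrivial finite graph of groups decomposition with two-ended edge groups which is invariant under $\Aut(G)$.
\item \textup{(\cite{GL-mccool})} Suppose $G$ is torsion-free. For a finite set $\mathcal C$ of conjugacy classes let $Mc(\mathcal C)<\Out(G)$ be the subgroup fixing every member of $\mathcal C$. The length of a strictly monotone chain of such subgroups is bounded in terms of $G$.
\end{enumerate}
\end{theorem}

\begin{defn}
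We say that $G$ has {\em property (O)} if every conjugacy class of elements of infinite order has infinite $\Aut(G)$-orbit. We say that $G$ has {\em property (S)} if every element of infinite order is hyperbolic in some $\Zm$-splitting.
\end{defn}

Finite groups have both properties. Two-ended groups do not have (O). Neither does $F_2$, whose automorphisms preserve the class of the commutator up to inversion, nor $\Z_2*\Z_2*\Z_2$, which contains $F_2$ as a characteristic subgroup.

\begin{lemma}\label{heredity}
Suppose $G$ has (O).
\begin{enumerate}
\item If the conjugacy class of a subgroup $H$ has finite $\Aut(G)$-orbit, then $H$ has (O).
\item If $C<G$ is finite, then $N_G(C)/C$ has (O). In particular the centralizer of $C$ is not two-ended.
\end{enumerate}
\end{lemma}
\proof Up to inner automorphisms, a finite index subgroup of $\Aut(G)$ preserves $H$. So an element whose $H$-class has finite $\Aut(H)$-orbit has a $G$-class with finite $\Aut(G)$-orbit. This proves (1). Likewise a finite index subgroup preserves $C$ up to inner automorphisms, and so acts on the classes of $N_G(C)/C$. Each such class has only finitely many lifts to $N_G(C)$, and (2) follows. \qed

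\section{Dehn twists and hyperbolic automorphisms}\label{sec3}

\subsection{Twisting numbers and splittings}
In this subsection $T$ is a $\Zm$-splitting whose edge groups belong to $\DD$, and $\tau$ is the Dehn twist by $c$. We fix an equivariant map $p:X\to T$ which sends vertices to vertices and edges linearly to geodesics. It is onto, since $T$ is minimal. For an edge $e$ we write $A_e$ for $A_{G_e}$, and we let $X_e$ be the preimage of the midpoint of $e$. The set $X_e$ consists of finitely many $G_e$-orbits, so it lies in a uniform neighborhood of $A_e$.

The first lemma treats the members of $\DD$ which are elliptic in $T$.

\begin{lemma}\label{elliptic lemma}
There is a uniform constant $K_{\ref{elliptic lemma}}$ such that the following holds. Suppose $D\in\DD$ is oriented and elliptic in $T$, and $g\notin D$ has infinite order. Then there is $\epsilon\in\{0,\pm1,\pm2\}$ such that for all $n\in\Z$
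$$\big|\tw_{\tau^n(D)}(\tau^n(g))-\tw_D(g)-\epsilon\, n\,\ell(c)\big|\leq K_{\ref{elliptic lemma}}.$$
Moreover, $\epsilon\neq0$ if and only if $g$ is hyperbolic in $T$ and its axis contains an edge with stabilizer $D$.
\end{lemma}
\proof Let $Y=\Fix(D)$. Suppose $e$ is an edge with exactly one endpoint in $Y$, and $x\in X$ is such that the midpoint of $e$ separates $p(x)$ from $Y$. We claim that
\begin{equation}\label{gate}
\pi_D(x)\approx\pi_D(A_e).
\end{equation}
The right side makes sense by Lemma \ref{projections}(2), since $G_e\neq D$. As $\DD$ has finitely many conjugacy classes, $A_D$ lies in a uniform neighborhood of $p^{-1}(Y)$. So there is $x'\in p^{-1}(Y)$ with $\pi_D(x')\approx\pi_D(x)$. A geodesic from $x$ to $x'$ contains a point of $X_e$, and \eqref{gate} follows from Lemma \ref{projections}(3). The same statement holds for $\tau^n(D)$, which is a conjugate of $D$.

Let $M\subset T$ be the axis or the fixed set of $g$, and let $h$ and $\theta$ be as in Lemma \ref{tree map}. The corresponding sets for $\tau^n(D)$ and $\tau^n(g)$ are $h(Y)$ and $h(M)$. There are three cases.

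{\bf Case 1.} \underline{Suppose $M\cap Y=\emptyset$.} Choose $x\in p^{-1}(M)$. We can apply \eqref{gate} to all the points $g^kx$ with the same edge $e$. Hence $\tw_D(g)\approx0$. In the same way $\tw_{\tau^n(D)}(\tau^n(g))\approx0$.

{\bf Case 2.} \underline{Suppose $g$ fixes a vertex $u$ of $Y$.} Then $\tau^n$ conjugates both $D$ and $g$ by $\theta(u)$, and we can take $\epsilon=0$.

{\bf Case 3.} \underline{Suppose $g$ is hyperbolic and $M\cap Y\neq\emptyset$.} Write $M\cap Y=[u,u']$, a segment with $j\leq2$ edges. Suppose the axis arrives at $u$ along $e^-$ and leaves $u'$ along $e^+$. By \eqref{gate},
$$\tw_D(g)\approx\pi_D(A_{e^+})-\pi_D(A_{e^-}).$$
The same formula holds for $\tau^n(D)$ and $\tau^n(g)$ with the edges $h(e^-)=\theta(u)e^-$ and $h(e^+)=\theta(u')e^+$. If $j=0$ we are done, as $\tau^n(D)=\theta(u)D\theta(u)^{-1}$. Otherwise Lemma \ref{fixed set} gives $\theta(u')=\theta(u)d^{\,jn}$, where $d\in D$ is a conjugate of $c^{\pm1}$. Conjugating by $\theta(u)^{-1}$ we obtain
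$$\tw_{\tau^n(D)}(\tau^n(g))\approx\pi_D(d^{\,jn}A_{e^+})-\pi_D(A_{e^-}).$$
By Lemma \ref{projections}(4) the conclusion holds with $\epsilon=\pm j$. \qed

\begin{cor}\label{S implies O}
If $g$ is hyperbolic in $T$, then the elements $\tau^n(g)$ lie in infinitely many conjugacy classes. In particular (S) implies (O).
\end{cor}
\proof Apply Lemma \ref{elliptic lemma} to the stabilizer of an edge on the axis of $g$, and compare with the last assertion of Lemma \ref{finitely many}. \qed

\smallskip
The second lemma treats the members of $\DD$ which are not elliptic. If $g$ winds many times around such a group, then it crosses many edges of $T$, and it hardly winds around their stabilizers.

\begin{lemma}\label{children}
There are uniform constants $L_{\ref{children}}$ and $K_{\ref{children}}$ such that the following holds. Suppose $g$ has infinite order. To each $D\in\DD$ which is not elliptic in $T$ and satisfies $g\notin D$ and $|\tw_D(g)|\geq L_{\ref{children}}$, one can assign two distinct edge stabilizers, called the {\em children} of $D$, with these properties.
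\begin{enumerate}
\item The element $g$ is hyperbolic in $T$, and each child is the stabilizer of an edge on its axis.
\item Each child $D'$ satisfies $|\tw_{D'}(g)|\leq K_{\ref{children}}$.
\item If $D'$ is a child of $D$ and $g^kD'g^{-k}$ is a child of $D_1$, then $D_1=g^kDg^{-k}$.
\end{enumerate}
\end{lemma}
\proof Orient $D$ so that $\tw_D(g)>0$. For an edge $e$ on the axis of $D$ in $T$, choose $t_e\in\pi_D(A_e)$. There are finitely many $G$-orbits of such pairs $(D,e)$. Hence $A_D(t_e)$ is uniformly close to $A_e$, and the numbers $t_e$ are uniformly coarsely dense in $\RR$. For the same reason, if $r$ is a large enough uniform constant, then $p$ maps the balls of radius $K_{\ref{projections}}$ about $A_D(t_e-r)$ and $A_D(t_e+r)$ to opposite sides of $e$.

Let $R$ be a uniform constant much larger than $r$. We consider an edge $e$ with
\begin{equation}\label{deep}
\pi_D(g^-)+R\leq t_e\leq\pi_D(g^+)-R.
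\end{equation}
By Lemma \ref{projections}(5) there are points $y^\pm\in A_g$ within $K_{\ref{projections}}$ of $A_D(t_e\pm r)$. Let $\rho^\pm\subset A_g$ be the ray from $y^\pm$ to $g^\pm$. By Lemma \ref{projections}(3), up to a uniform error independent of $r$, we have $\pi_D\geq t_e+r$ on $\rho^+$ and $\pi_D\leq t_e-r$ on $\rho^-$. On the other hand $\pi_D\approx t_e$ on $A_e$. By increasing $r$ we can therefore keep both rays as far from $A_e$ and $X_e$ as we please. In particular $p(\rho^-)$ and $p(\rho^+)$ lie on opposite sides of the midpoint of $e$, and $g\notin G_e$.

Let $x\in A_g$ be a vertex. For large $k$ the point $g^{\pm k}x$ is uniformly close to $\rho^\pm$, so $e$ separates $g^{-k}p(x)$ from $g^kp(x)$. Suppose $g$ fixes a vertex $u$. Then $g^ke$ lies on the finite segment $[u,p(x)]$ for infinitely many $k\in\Z$. Thus a power of $g$ lies in $G_e$, whence $g\in G_e$, a contradiction. So $g$ is hyperbolic and $e$ lies on its axis.

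All points of $A_g$ which are close to $A_e$ lie on the segment $[y^-,y^+]$, whose length is at most $2r+2K_{\ref{projections}}$. Lemma \ref{projections}(5), applied to $G_e$, now bounds $|\tw_{G_e}(g)|$ by a uniform constant $K_{\ref{children}}$.

If $L_{\ref{children}}$ is large compared with $R$, we can choose two edges satisfying \eqref{deep} for which the numbers $t_e$ are so far apart that the stabilizers differ. These stabilizers are the children of $D$. We have proved (1) and (2).

For (3), note that a child $D'$ determines the segment $[y^-,y^+]$ up to an error independent of $R$, namely as the place where $A_g$ comes close to $A_{D'}$. By \eqref{deep} both $A_D$ and $g^{-k}A_{D_1}$ follow $A_g$ for a distance of about $R$ on either side of this place. For large $R$ this forces $D=g^{-k}D_1g^k$, by Lemma \ref{projections}(2). \qed

\subsection{Products of Dehn twists}
The set up for this subsection is as follows.
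\begin{enumerate}
\item $T_1,\dots,T_m$ are $\Zm$-splittings of $G$, and every element of infinite order is hyperbolic in at least one of them.
\item $\tau_i$ is the Dehn twist in $T_i$ by an element $c_i$.
\item $\DD$ is the set of all edge stabilizers of these trees. The constants of Lemmas \ref{elliptic lemma} and \ref{children} are chosen to work for every $T_i$.
\end{enumerate}

\begin{theorem}\label{twist thm}
There is $N>0$ such that the following holds. If the integers $n_1,\dots,n_m$ satisfy
$$n_i\ell(c_i)\geq N+2\sum_{j<i}n_j\ell(c_j)\qquad(1\leq i\leq m),$$
then $\phi=\tau_m^{n_m}\circ\cdots\circ\tau_1^{n_1}$ is a hyperbolic automorphism.
\end{theorem}
\proof Choose $L>\max\{3K_{\ref{projections}},K_{\ref{children}},L_{\ref{children}}\}$ and put $N=2L+mK_{\ref{elliptic lemma}}$. By looking at the last nonzero term we see that
\begin{equation}\label{lacunary}
\Big|\sum_{i=1}^m\epsilon_in_i\ell(c_i)\Big|\geq N\quad\text{if the $\epsilon_i\in\{0,\pm1,\pm2\}$ are not all zero.}
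\end{equation}

By Theorem \ref{known}(1) it is enough to show that $\phi$ is atoroidal. Suppose $g_0$ has infinite order and its conjugacy class is periodic. We extend the indices of $T_i,\tau_i,n_i$ periodically to $\Z$, and we define $g_s$ for all $s\in\Z$ by $g_s=\tau_s^{n_s}(g_{s-1})$. The elements $g_s$ lie in finitely many conjugacy classes.

We refer to $\tau_s^{n_s}$ as {\em step $s$}. It leads from time $s-1$ to time $s$. A subgroup given at one time is carried by the steps to all other times, and we write $D_s$ for its value at time $s$. We say that it is {\em elliptic at step $s$} if $D_{s-1}$, or equivalently $D_s$, is elliptic in $T_s$. Such a step does not change its conjugacy class, by Lemma \ref{tree map}. It follows from the hypothesis (1) that no infinite subgroup is elliptic at $m$ consecutive steps.

Call a $\Zm$-subgroup $D$ {\em ripe at step $s$} if it is not elliptic at that step, and
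$$D_{s-1}\in\DD,\qquad g_{s-1}\notin D_{s-1},\qquad |\tw_{D_{s-1}}(g_{s-1})|\geq L.$$

{\bf Claim 1.} {\em Possibly after reversing time, some subgroup is ripe at some step.}

There is $s$ such that $g_{s-1}$ is hyperbolic in $T_s$. Let $D_{s-1}$ be the stabilizer of an edge on its axis. Let $a,\dots,b$ be the maximal run of steps containing $s$ at which $D$ is elliptic. These steps are distinct modulo $m$. We apply Lemma \ref{elliptic lemma} at each of them. At step $s$ we have $\epsilon\neq0$, so by \eqref{lacunary}
$$|\tw_{D_b}(g_b)-\tw_{D_{a-1}}(g_{a-1})|\geq N-mK_{\ref{elliptic lemma}}=2L.$$
If the first twisting number has absolute value at least $L$, then $D$ is ripe at step $b+1$. Otherwise the second one does, and $D$ is ripe for the sequence obtained by performing the inverse steps in the reverse order. This proves the claim. The rest of the proof uses the exponents only through \eqref{lacunary}, so it applies to the reversed sequence as well.

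\smallskip
Suppose $D$ is ripe at step $s$. Lemma \ref{children}, applied to $T_s$ and $g_{s-1}$, gives it two children at time $s-1$.

{\bf Claim 2.} {\em Each child $D'$ is ripe at a step $s'$ with $s<s'<s+m$. For $s\leq t<s'$ we have $D'_t\in\DD$ and $|\tw_{D'_t}(g_t)|\geq L$.}

The child is elliptic at step $s$. Let $s'$ be the first later step at which it is not. We have $g_{s-1}\notin D'_{s-1}$, and the twisting number at time $s-1$ is at most $K_{\ref{children}}<L$ in absolute value. We apply Lemma \ref{elliptic lemma} at the steps $s,\dots,t$. At step $s$ we have $\epsilon\neq0$ by Lemma \ref{children}(1). So \eqref{lacunary} gives $|\tw_{D'_t}(g_t)|\geq N-mK_{\ref{elliptic lemma}}-L=L$, and the claim follows.

\smallskip
Now start with the subgroup from Claim 1, and at each step replace every ripe subgroup by its two children. This produces at each later time $t$ a finite list $\mathcal P_t$ of members of $\DD$. By Claim 2 the length of the list at least doubles every $m$ steps, and $|\tw_D(g_t)|\geq L$ for every entry $D$.

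{\bf Claim 3.} {\em No two entries of $\mathcal P_t$ are conjugate by a power of $g_t$.}

We use induction on $t$. It is enough to compare the entries of $\mathcal P_t$ at time $t-1$. Put $g=g_{t-1}$. The entries inherited from $\mathcal P_{t-1}$ are pairwise not $\langle g\rangle$-conjugate, by induction. None of them is $\langle g\rangle$-conjugate to a new child, because its twisting number is at least $L$ in absolute value and that of a child is less than $L$. Finally suppose $g^k$ conjugates one new child to another. By Lemma \ref{children}(3) it conjugates their parents. By induction the parents are the same entry $D$. Since $g\notin D$, no nontrivial power of $g$ normalizes $D$. Thus $k=0$, and the two children are the same entry. This proves the claim.

\smallskip
The elements $g_t$ lie in finitely many conjugacy classes. So Claim 3 and Lemma \ref{finitely many} bound the length of $\mathcal P_t$ independently of $t$. This is a contradiction. \qed

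\subsection{Property (O) vs property (S)}
We now show that (O) implies (S). We begin with the one-ended case.

\begin{lemma}\label{one ended}
Suppose $G$ is one-ended and has (O). Then $G$ acts properly and cocompactly on $\mathbb H^2$, and it has (S).
\end{lemma}
\proof The group $\Out(G)$ is infinite, so $G$ has a $\Zm$-splitting by Theorem \ref{known}(2). A two-ended edge group of an invariant decomposition would contradict Lemma \ref{heredity}(1). Hence Theorem \ref{known}(3) gives the action on $\mathbb H^2$.

Every $\Zm$-splitting of $G$ is dual to a simple closed geodesic of the quotient orbifold, and an element is hyperbolic in it exactly when its axis crosses a lift of this geodesic (see \cite[Section 5.1]{GL-jsj}). Consider the suborbifold filled by all the geodesics arising in this way. Its components have geodesic boundary or are single geodesics. The lifts of these geodesics, and their crossings, are determined by their endpoints in $\partial G$. So $\Aut(G)$ permutes the finitely many closed geodesics in the frontier of the suborbifold. By (O) the frontier is empty. Thus the geodesics fill the whole orbifold, and every axis crosses a lift of one of them. \qed

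\smallskip
Next let $S$ be a minimal $G$-tree with finite edge stabilizers. Its vertex groups are quasiconvex, hence hyperbolic. A $\Zm$-subgroup of $G_v$ is also a $\Zm$-subgroup of $G$, since an element of infinite order fixes at most one vertex. A {\em turn} at $v$ is a pair of distinct edges issuing from $v$. For an edge $e$ issuing from $v$, let $Z_e$ be the centralizer of $G_e$ in $G_v$. If $Z_e$ is infinite we put
$$R_e=\bigcap\{E^+(z): z\in Z_e\text{ has infinite order}\}.$$
This is a subgroup of $G_v$ containing $G_e$. It is finite unless $Z_e$ is two-ended.

\begin{defn}[{\bf Rigid turns}]\label{rigid defn}
A turn $\{e,e'\}$ is {\em rigid} if the following hold.

(a) The group $\langle G_e,G_{e'}\rangle$ is finite.

(b) If $Z_e$ is infinite then $e'\in R_e\,e$, and if $Z_{e'}$ is infinite then $e\in R_{e'}\,e'$.
\end{defn}

\begin{lemma}\label{turn lemma}
Suppose $g$ has infinite order and is elliptic in every $\Zm$-splitting of $G$.
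\begin{enumerate}
\item If $g$ is hyperbolic in $S$, then every turn on its axis satisfies (b).
\item If all vertex groups of $S$ have (S), then $g$ is hyperbolic in $S$ and every turn on its axis is rigid.
\end{enumerate}
\end{lemma}
\proof We use the following construction. Suppose $G_v$ acts on a tree $U$ with one orbit of edges and $\Zm$ edge stabilizers. For the edges $e$ issuing from $v$, choose vertices $x_e\in U$ in a $G_v$-equivariant way. This is possible because the groups $G_e$ are finite. Replace $v$ by $U$, attaching each $e$ at $x_e$, do the same equivariantly at the translates of $v$, and then collapse all the edges of $S$. The result is a $G$-tree with one orbit of edges and $\Zm$ edge stabilizers, so $g$ is elliptic in it. Consequently $g$ is not an element of $G_v$ which is hyperbolic in $U$. Also $x_e=x_{e'}$ for every turn $\{e,e'\}$ at $v$ on the axis of $g$.

(1) Suppose $\{e,e'\}$ is such a turn and $z\in Z_e$ has infinite order. Let $U$ be the cone on the set $G_v/E^+(z)$. We put $x_{ye}=yE^+(z)$ for $y\in G_v$, and we attach all other edges at the cone point. The equality $x_e=x_{e'}$ says that $e'=ye$ with $y\in E^+(z)$. The coset $yG_e$ does not depend on $z$. Hence $y\in R_e$.

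(2) Letting $U$ range over the $\Zm$-splittings of the vertex groups, we see that $g$ fixes no vertex of $S$. Suppose $\{e,e'\}$ is a turn at $v$ on its axis and $\langle G_e,G_{e'}\rangle$ is infinite. Some element of this group is hyperbolic in a $\Zm$-splitting $U$ of $G_v$. Then $G_e$ and $G_{e'}$ have no common fixed point in $U$, so $x_e\neq x_{e'}$. This contradiction proves (a). \qed

\smallskip
We call $S$ {\em virtually invariant} if, for every $\alpha$ in a finite index subgroup of $\Aut(G)$, there is an automorphism $h$ of $S$ with $h(gx)=\alpha(g)h(x)$.

\begin{prop}\label{type one}
Suppose $S$ is virtually invariant and its vertex groups have (S). Then the following are equivalent: (1) $G$ has (O); (2) no element of $G$ has an axis in $S$ all of whose turns are rigid; (3) $G$ has (S).
\end{prop}
\proof Lemma \ref{turn lemma} gives (2)$\Rightarrow$(3), and Corollary \ref{S implies O} gives (3)$\Rightarrow$(1).

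For (1)$\Rightarrow$(2) we first check that there are finitely many $G$-orbits of rigid turns $\{e,e'\}$. The vertex groups have (O), so $Z_e$ is never two-ended, by Lemma \ref{heredity}(2). If $Z_e$ is infinite, then $R_e$ is finite and (b) leaves finitely many choices of $e'$ for each $e$. The same holds with $e$ and $e'$ exchanged. Now suppose $Z_e$ and $Z_{e'}$ are both finite. By (a) there are finitely many possibilities for the pair $(G_e,G_{e'})$ up to conjugacy in $G_v$. The edges at $v$ with stabilizer $G_e$ form finitely many orbits under the normalizer of $G_e$ in $G_v$, and this normalizer is finite. The same holds for $G_{e'}$. So there are finitely many orbits in this case too.

As edge stabilizers are finite, each edge belongs to only finitely many rigid turns. So for each $l$ there are finitely many orbits of segments with $l+1$ edges and only rigid turns. Only finitely many elements send the first edge of such a segment to its last. Hence the elements of translation length $l$ whose axis takes only rigid turns form finitely many conjugacy classes. These classes are permuted by a finite index subgroup of $\Aut(G)$. If $G$ has (O), there are none. \qed

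\smallskip
A virtually invariant tree need not exist. The next lemma shows that in its absence the splitting comes from a free product with many factors. The auxiliary tree $S_c$ in the proof is a tree of cylinders in the sense of \cite{GL-cyl}.

\begin{lemma}\label{dichotomy}
Suppose $G$ has more than one end. Let $C$ be a finite subgroup of least order over which $G$ splits, and let $W=N_G(C)/C$. Then there is a nontrivial minimal $G$-tree $S$, with all edge stabilizers conjugate to $C$, of one of the following types.

{\bf Type I.} $S$ is virtually invariant.

{\bf Type II.} Either $C$ is normal and $W$ acts freely on $S$, or $S$ has at least two orbits of edges and every vertex of $\Fix(C)$ has nontrivial stabilizer in $W$.

In both cases the conjugacy class of each vertex group has finite $\Aut(G)$-orbit.
\end{lemma}
\proof Let $\Aut^0$ be the finite index subgroup of $\Aut(G)$ preserving the conjugacy class of $C$. Consider the minimal $G$-trees whose edge stabilizers are conjugate into $C$. By the choice of $C$ these stabilizers are conjugate to $C$. By accessibility (\cite{dunwoody}, see \cite[Sections 2 and 3]{GL-jsj}) there is such a tree $S_0$ whose vertex groups are elliptic in all the others. It is nontrivial, and its set of elliptic subgroups is $\Aut^0$-invariant. After collapsing some edges, which does not change this set, we may assume that an edge whose endpoints lie in different orbits has smaller stabilizer than both of them.

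Suppose some vertex stabilizer has order $|C|$. Then all edges at that vertex project to loops. So $C$ is normal and $W$ acts freely, and $S_0$ is of Type II.

From now on suppose all vertex stabilizers have larger order. Each then fixes a unique vertex. Thus the vertices of $S_0$ correspond to the maximal elliptic subgroups, and $\Aut^0$ permutes them. The subtrees $\Fix(C')$, for $C'$ conjugate to $C$, cover $S_0$, and two of them share at most one vertex. Replacing each by the cone on its vertex set gives a tree $S_c$. Its edges are the pairs $(v,C')$ with $C'<G_v$. So $S_c$ is $\Aut^0$-invariant. The stabilizer of the edge $(v,C')$ is $N_{G_v}(C')$.

{\bf Case 1.} \underline{Suppose $N_{G_v}(C)=C$ for some vertex $v$ of $\Fix(C)$.} Collapse all edges of $S_c$ whose stabilizer has order greater than $|C|$. We claim that $G$ fixes no vertex of the resulting tree. Otherwise $G$ preserves one of the collapsed subtrees. The vertices of $S_0$ in it, together with the trees $\Fix(C')$ whose cone points lie in it, form a $G$-invariant subtree of $S_0$. By minimality the collapsed subtree contains all the cone points. But for $y\in G_v\setminus C$ the edge $(v,C)$ separates the cone points of $C$ and $yCy^{-1}$, and it is not collapsed. This proves the claim. The minimal subtree of the collapsed tree is of Type I.

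{\bf Case 2.} \underline{Suppose there is no such vertex.} If $S_0$ has at least two orbits of edges, it is of Type II. Otherwise $\Fix(C)$ is the Bass--Serre tree of a splitting $W=W_1*W_2$ or $W=W_1*\Z$ with nontrivial vertex groups. Such a tree is the only one-edge free splitting with its set of vertex stabilizers (\cite{levitt}). So the permutations of the vertices of $S_0$ given by $\Aut^0$ preserve adjacency, and $S_0$ is of Type I. \qed

\begin{prop}\label{type two}
Suppose $S$ is of Type II and its vertex groups have (S). If $W$ is isomorphic to $\Z$, $F_2$ or $\Z_2*\Z_2*\Z_2$, then $G$ does not have (O). Otherwise $G$ has (S).
\end{prop}
\proof The first assertion follows from Lemma \ref{heredity}(2). For the second, let $Y=\Fix(C)$. Two edges of $Y$ are in the same $G$-orbit exactly when they are in the same $W$-orbit. So the action on $Y$ gives a decomposition
$$W=W_1*\cdots*W_r,\qquad r\geq3,$$
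in which each factor is a nontrivial vertex stabilizer or is infinite cyclic and acts freely. Let $W_i'$ be the free product of the factors other than $W_i$, and let $Y_i$ be the Bass--Serre tree of $W_i*W_i'$. Call $i$ {\em good} if $W_i'\not\cong\Z_2*\Z_2$. Since $W\not\cong\Z_2*\Z_2*\Z_2$, at most one index is not good.

{\bf Claim.} {\em If $w\in W$ is hyperbolic in $Y$, then the decomposition can be chosen so that $w$ is hyperbolic in $Y_i$ for a good $i$.}

If $w$ is conjugate into a factor, that factor is a cyclic group $\langle x\rangle$ acting freely. We replace $x$ by $xy$, where $y\neq1$ lies in another factor. Thus we may assume that a cyclically reduced form of $w$ involves at least two factors. One of them has a good index $i$, and $w$ is hyperbolic in $Y_i$. This proves the claim.

Each $Y_i$ extends to a $G$-tree $S_i$ with one orbit of edges. If $C$ is normal we take $S_i=Y_i$. Otherwise we form the tree $S_c$ from $S$ as in the previous proof. We replace the cone point of $C$ by $Y_i$, attaching the edge $(v,C)$ at the vertex fixed by the stabilizer $W_v$. We do this equivariantly, and then collapse the edges of $S_c$.

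Now suppose $g$ has infinite order and is elliptic in all $\Zm$-splittings. By Lemma \ref{turn lemma}(2) it is hyperbolic in $S$. After conjugation its axis contains an edge of $Y$. If the axis shares a ray with $Y$, then $g$ normalizes $C$, and we apply the claim to the image of $g$ in $W$. If not, the axis meets $Y$ in a segment $[u,u']$ with $u\neq u'$. In this case we apply the claim to $w=aa'$, where $a\in W_u$ and $a'\in W_{u'}$ are nontrivial. Then $W_u$ and $W_{u'}$ fix different vertices of $Y_i$. In both cases $g$ is hyperbolic in $S_i$ for a good $i$.

Let $e$ be an edge of $Y_i\subset S_i$ issuing from the vertex fixed by $W_i'$. After conjugation the axis of $g$ takes a turn $\{e,e'\}$ at this vertex. Since $i$ is good, $W_i'$ contains two elements which are hyperbolic in $Y$ and have no common power. Suitable powers of them lift to elements $z,z'\in Z_e$. The group $E^+(z)\cap E^+(z')$ is finite and fixes both ends of the axis of $z$ in $Y$. Hence it fixes that axis pointwise, and so equals $C$. Thus $R_e=C=G_e$. Lemma \ref{turn lemma}(1), applied to $S_i$, now gives $e'=e$. This is a contradiction. \qed

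\begin{cor}\label{O implies S}
If $G$ has (O), then $G$ has (S) and is virtually torsion-free.
\end{cor}
\proof By accessibility one cannot pass indefinitely from a hyperbolic group to a vertex group of a nontrivial splitting over finite groups. So we may prove (S) by induction. If $G$ is finite there is nothing to prove, and if $G$ is one-ended we use Lemma \ref{one ended}. Otherwise let $S$ be as in Lemma \ref{dichotomy}. Its vertex groups have (O) by Lemma \ref{heredity}(1), hence (S) by induction. Propositions \ref{type one} and \ref{type two} show that $G$ has (S).

The maximal one-ended subgroups of $G$ form finitely many conjugacy classes, so they have (O). By Lemma \ref{one ended} they are virtually closed surface groups. Thus $G$ is a finite graph of residually finite groups with finite edge groups, and so it is residually finite. Since it has finitely many conjugacy classes of torsion elements, it is virtually torsion-free. \qed

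\subsection{The main theorem}
To apply Theorem \ref{twist thm} we must pass from all $\Zm$-splittings to finitely many.

\begin{lemma}\label{finite family}
If $G$ has (S), then there are finitely many $\Zm$-splittings such that every element of infinite order is hyperbolic in one of them.
\end{lemma}
\proof By Corollaries \ref{S implies O} and \ref{O implies S}, $G$ has a torsion-free characteristic subgroup $G_0$ of finite index. Suppose the lemma fails. Then we can choose $\Zm$-splittings $T_1,T_2,\dots$ and elements $g_1,g_2,\dots$ of $G_0$ such that $g_i$ is hyperbolic in $T_i$ and elliptic in $T_1,\dots,T_{i-1}$. Let $\tau_i$ be a Dehn twist in $T_i$ by an element of $G_0$. The elements $\theta(u)$ of Lemma \ref{tree map} then lie in $G_0$. So $\tau_i$ fixes the $G_0$-conjugacy class $[g_j]$ for every $j>i$. By Corollary \ref{S implies O} it does not fix $[g_i]$. Hence for every $k$ we have in $\Out(G_0)$ a chain
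$$Mc([g_1],\dots,[g_k])\subsetneq Mc([g_2],\dots,[g_k])\subsetneq\cdots\subsetneq Mc([g_k]).$$
For large $k$ this contradicts Theorem \ref{known}(4). \qed

\begin{theorem}\label{main thm}
For a hyperbolic group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has a hyperbolic automorphism.
\item $G$ is a normal subgroup of infinite index in a hyperbolic group $\Gamma$.
\item $G$ has (O).
\item $G$ has (S).
\end{enumerate}
\end{theorem}
\proof All four statements hold for finite groups, so suppose $G$ is infinite. For (1)$\Rightarrow$(2) we take $\Gamma$ to be the mapping torus. Assume (2), and suppose the class of an element $g$ of infinite order has finite $\Aut(G)$-orbit. Then its stabilizer $G\cdot C_\Gamma(g)$ has finite index in $\Gamma$. But $\langle g\rangle$ has finite index in $C_\Gamma(g)$, so $G$ has finite index in $\Gamma$. This contradiction proves (3). The implication (3)$\Rightarrow$(4) is Corollary \ref{O implies S}. Finally (4)$\Rightarrow$(1) follows from Lemma \ref{finite family} and Theorem \ref{twist thm}. \qed

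\section{Consequences and examples}\label{sec4}

\subsection{A recursive criterion}
The results of the previous section reduce Question \ref{the question} for a given group to finitely many checks on graphs of groups.

\begin{theorem}\label{recursive thm}
Suppose $G$ is an infinite hyperbolic group.

(1) If $G$ is one-ended, then it has a hyperbolic automorphism if and only if its quotient by a finite normal subgroup is the fundamental group of a closed hyperbolic $2$-orbifold without mirrors which carries a pseudo-Anosov homeomorphism.

(2) Otherwise let $S$ and $W$ be as in Lemma \ref{dichotomy}. Then $G$ has a hyperbolic automorphism if and only if every vertex group of $S$ has one, and
\begin{itemize}
\item for Type I, no element has an axis in $S$ all of whose turns are rigid;
\item for Type II, $W$ is not isomorphic to $\Z$, $F_2$ or $\Z_2*\Z_2*\Z_2$.
\end{itemize}
\end{theorem}
\proof Part (2) follows from Theorem \ref{main thm}, Lemma \ref{heredity}(1) and Propositions \ref{type one} and \ref{type two}.

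For (1), suppose $G$ has a hyperbolic automorphism. By Lemma \ref{one ended}, $G$ acts properly and cocompactly on $\mathbb H^2$. The kernel $K$ of the action is the maximal finite normal subgroup. There are no reflections, because the preimage of the group generated by a reflection has two-ended centralizer. The induced automorphism of $G/K$ is realized by a homeomorphism of the orbifold with no periodic closed geodesic. By the Nielsen--Thurston classification this homeomorphism is pseudo-Anosov.

Conversely, suppose $K$ is a finite normal subgroup and $G/K$ is such an orbifold group. There are finitely many equivalence classes of extensions of $G/K$ by $K$. So a power of the pseudo-Anosov automorphism lifts to $G$, and the lift is atoroidal. \qed

\begin{rem}
The condition for Type I is a condition on a finite directed graph. Its vertices are the oriented edges of $G\backslash S$. There is an arrow from one to another if they have consecutive lifts which form a rigid turn. An axis with only rigid turns exists precisely when this graph has a directed cycle.
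\end{rem}

\subsection{Free products and decidability}

\begin{cor}\label{free products}
Suppose $G=G_1*\cdots*G_k*F_n$ is the Grushko decomposition of a hyperbolic group, where $k+n\geq2$. Then $G$ has a hyperbolic automorphism if and only if every $G_i$ has one and none of the following holds.
\begin{enumerate}
\item $G$ is $F_2$ or $\Z_2*\Z_2*\Z_2$.
\item $G=G_1*\Z$, and $G_1$ has a nontrivial finite normal subgroup.
\item $G=G_1*G_2$, and both factors have a nontrivial finite normal subgroup.
\end{enumerate}
\end{cor}
\proof Here $C=1$ and $W=G$, and we may take $S$ to be a reduced Grushko tree. If $k=0$ or $k+n\geq3$, then $S$ is of Type II and Theorem \ref{recursive thm} gives the result. Otherwise $S$ has one orbit of edges and is of Type I. Assume the $G_i$ have hyperbolic automorphisms. At a vertex with finite stabilizer all turns are rigid. At a vertex with infinite stabilizer, $R_e$ is the maximal finite normal subgroup of $G_v$, and the rigid turns are the pairs $\{e,ae\}$ with $1\neq a\in R_e$. Every axis passes through every orbit of vertices. So an axis with only rigid turns can exist only in cases (2) and (3). Conversely, let $a$ and $a'$ be nontrivial elements of the finite normal subgroups, and let $t$ generate $\Z$. The axis of $atat^{-1}$ in case (2), or of $aa'$ in case (3), takes only rigid turns. \qed

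\begin{cor}\label{algorithm}
There is an algorithm which, given a finite presentation of a hyperbolic group $G$, decides whether $G$ satisfies the conditions of Theorem \ref{main thm}.
\end{cor}
\proof By \cite{DG} one can compute a finite generating set of $\Aut(G)$. We run two searches in parallel. The first enumerates the automorphisms of $G$. To their mapping tori it applies the procedure of \cite{papasoglu}, which halts exactly on presentations of hyperbolic groups. The second looks for a nonempty finite set of conjugacy classes of elements of infinite order which is preserved by the generators of $\Aut(G)$. This can be tested, since conjugacy and finiteness of order are decidable in $G$. By the equivalence of (1) and (3) in Theorem \ref{main thm}, exactly one search halts. \qed

\subsection{Examples}
The first example shows that the maximality of the edge groups cannot be dropped from property (S).

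\begin{example}
Every nontrivial $g\in F_2$ is hyperbolic in a splitting over an infinite cyclic group. Indeed, there is a basis $a,b$ in which the cyclically reduced form of $g$ involves both letters. Then $g$ is hyperbolic in $\langle a\rangle*_{\langle a^n\rangle}\langle a^n,b\rangle$ for large $n$. Nevertheless $F_2$ has no hyperbolic automorphism.
\end{example}

All groups in the remaining examples are commensurable with $F_3$. They show how much the answer depends on the position of the finite subgroups.

\begin{example}
By Corollary \ref{free products} the groups $\Z_2*\Z_2*\Z_3$ and $F_3*\Z_2$ have hyperbolic automorphisms. The group $(\Z_2\times F_3)*\Z_2$ has none, although each of its two factors has one and its outer automorphism group is infinite.
\end{example}

\begin{example}
Let $\Sigma$ be the symmetric group on three letters, and consider
$$G=(\Z_2\times F_3)*_{\Z_2}\Sigma,\qquad G'=(\Sigma\times F_3)*_{\Z_2}\Sigma.$$
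In both cases Lemma \ref{dichotomy} yields the displayed splitting, which is of Type I, and the vertex groups have hyperbolic automorphisms. Let $e$ issue from a vertex with infinite stabilizer. For $G$ we have $R_e=G_e$. So there are no rigid turns at this vertex, and $G$ has a hyperbolic automorphism. For $G'$ we have $R_e\cong\Sigma$. The elements of infinite order in the subgroup $\Sigma*_{\Z_2}\Sigma$ take only rigid turns, so $G'$ has no hyperbolic automorphism.
\end{example}

\begin{thebibliography}{DKM25}

\bibitem[BF95]{BF-stable} M. Bestvina and M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem[Bow98]{bowditch} B. H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998), 145--186.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

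\bibitem[Bri00]{brinkmann} P. Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. 10 (2000), 1071--1089.

\bibitem[Car11]{carette} M. Carette, \emph{The automorphism group of accessible groups}, J. Lond. Math. Soc. 84 (2011), 731--748.

\bibitem[CP10]{clay-pettet} M. Clay and A. Pettet, \emph{Twisting out fully irreducible automorphisms}, Geom. Funct. Anal. 20 (2010), 657--689.

\bibitem[CU20]{clay-uyanik} M. Clay and C. Uyanik, \emph{Atoroidal dynamics of subgroups of $\Out(F_N)$}, J. Lond. Math. Soc. 102 (2020); arXiv:1901.02071.

\bibitem[DG11]{DG} F. Dahmani and V. Guirardel, \emph{The isomorphism problem for all hyperbolic groups}, Geom. Funct. Anal. 21 (2011), 223--300.

\bibitem[DKM25]{DKM} F. Dahmani, S. Krishna M S and J. P. Mutanguha, \emph{Hyperbolic hyperbolic-by-cyclic groups are cubulable}, Geom. Topol. 29 (2025); arXiv:2306.15054.

\bibitem[Dun85]{dunwoody} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

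\bibitem[Fat87]{fathi} A. Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. 87 (1987), 129--151.

\bibitem[GH22]{GH} V. Guirardel and C. Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. 26 (2022); arXiv:1901.05046.

\bibitem[GL11]{GL-cyl} V. Guirardel and G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011), 977--1012.

\bibitem[GL15a]{GL-mccool} V. Guirardel and G. Levitt, \emph{McCool groups of toral relatively hyperbolic groups and stabilizers of automorphisms}, Algebr. Geom. Topol. 15 (2015), 3485--3534.

\bibitem[GL15b]{GL-split} V. Guirardel and G. Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. 9 (2015), 599--663.

\bibitem[GL17]{GL-jsj} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

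\bibitem[Lev05]{levitt} G. Levitt, \emph{Characterizing rigid simplicial actions on trees}, Geometric methods in group theory, Contemp. Math. 372, Amer. Math. Soc., 2005, 27--33.

\bibitem[MM00]{MM} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[Pap96]{papasoglu} P. Papasoglu, \emph{An algorithm detecting hyperbolic groups}, Geometric and computational perspectives on infinite groups, DIMACS Ser. 25, Amer. Math. Soc., 1996, 193--200.

\bibitem[Pau91]{paulin} F. Paulin, \emph{Outer automorphisms of hyperbolic groups and small actions on $\RR$-trees}, Arboreal group theory, MSRI Publ. 19, Springer, 1991, 331--343.

\bibitem[Pet97]{pettet} M. R. Pettet, \emph{Virtually free groups with finitely many outer automorphisms}, Trans. Amer. Math. Soc. 349 (1997), 4565--4587.

\bibitem[Thu88]{thurston} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

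\end{thebibliography}

\end{document}
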